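\documentclass[a4paper,oneside,10pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts,microtype}
\usepackage[bookmarks=false]{hyperref}

\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\supp}{supp}
\newcommand{\Z}{\mathbb Z}
\newcommand{\h}{\mathsf h}
\newcommand{\spn}[1]{\langle #1\rangle_*}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\title[Arithmetic-Progression-Weighted Subsequence Sums: A Short Proof]
{A Short Proof of the Grynkiewicz--Philipp--Ponomarenko Theorem on
Arithmetic-Progression-Weighted Subsequence Sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finite abelian group, let $s_1,\ldots,s_n\in G$ be elements whose
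differences generate $G$, and form the sums $w_1s_1+\ldots+w_ns_n$ as
$(w_1,\ldots,w_n)$ runs through all orderings of $n$ given consecutive integers.
Grynkiewicz, Philipp and Ponomarenko proved that these sums take at least
$\min\{|G|-1,\,n\}$ values and cover $G$ when $n>|G|$, and they determined when
the sums fail to cover $G$ for $n=|G|$. We give a short proof of their full
theorem. It deletes one, two and then three terms from a minimal counterexample,
and it uses no addition theorem beyond the pigeonhole principle.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group and let $S=s_1\cdot\ldots\cdot s_n$ be a
sequence over $G$. Many questions in additive number theory concern the sums that
can be formed from the terms of $S$, a model result being the
Erd\H{o}s--Ginzburg--Ziv Theorem \cite{egz}. In the weighted versions of these
questions, such as that of \cite{wegz}, the terms are first multiplied by
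prescribed integers. For a sequence $W=w_1\cdot\ldots\cdot w_n$ of integers, the
set to be understood is
$$W\odot S=\{w_{\tau(1)}s_1+\ldots+w_{\tau(n)}s_n:\;\tau\mbox{ a permutation of }\{1,\ldots,n\}\}.$$

Weights in arithmetic progression have been studied from several directions. Guo
and Sun \cite{guo-sun} settled a zero-sum conjecture of Bialostocki for
progressions of even difference. For $W=(1)(2)\cdot\ldots\cdot(n)$ and $G$ cyclic
of order $n$, the sequences with $0\notin W\odot S$ were found by G\'acs,
H\'eger, Nagy and P\'alv\"olgyi \cite{ghnp} when $n$ is prime, using the
polynomial method, and by Nagy \cite{nagy} for all $n$, using the prime case and
induction on the number of prime factors. Li and Yu \cite{li-yu} counted the
solutions of the analogous equation over a finite field. The following theorem of
Grynkiewicz, Philipp and Ponomarenko \cite[Theorem 1.1]{gpp} covers every finite
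abelian group, every length and every target element. The notation is explained
in Section~\ref{sec-prelim}.

\begin{theorem}\label{main}
Let $S$ be a sequence over a finite abelian group $G$ such that no coset of a
proper subgroup contains all terms of $S$. Let $W$ consist of $|S|$ consecutive
integers.
\begin{itemize}
\item We have $|W\odot S|\geq\min\{|G|-1,\,|S|\}$.
\item When $|S|\geq |G|+1$, we have $W\odot S=G$. Moreover, some $S'\mid S$ of
length $|G|$ satisfies $W'\odot S'=G$ for $W'=(0)(1)\cdot\ldots\cdot(|G|-1)$.
\item When $|S|=|G|$, the set $W\odot S$ equals $G$ unless $|G|\geq 3$ and one of
the following holds.
\begin{itemize}
\item[(i)] $G\cong C_2\oplus C_2$ and each element of $G$ occurs once in $S$.
Here $W\odot S=G\setminus\{0\}$.
\item[(ii)] $G$ is cyclic and $-g'+S=0^{|G|-2}(g)(-g)$ for a generator $g$ and
some $g'\in G$. Here $W\odot S=G\setminus\{\frac12(|G|-1)|G|g'\}$, and every
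generator of $G$ belongs to $W\odot S$.
\end{itemize}
\end{itemize}
\end{theorem}

The proof in \cite{gpp} is the only one of the full statement that we know. It
relies on Kneser's Theorem, several preparatory lemmas and five main cases, the
last of which partitions $S$ into triples subject to an iterated list of extremal
conditions. The purpose of this note is to give a much shorter proof, which needs
neither Kneser's Theorem nor set partitions and quotes no outside result.

The idea is that a minimal counterexample $S$ has only $|S|-1$ weighted sums, and
its large subsequences already supply nearly all of them. Deleting one term and
putting it back at either end shows that $S$ has sum zero and that the exponent
of $G$ divides $|S|$. Deleting two terms and putting them back in either order
then shows that $|S|=|G|$. At that length, deleting three terms and applying the
pigeonhole principle gives all of $G$.

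Several ingredients come from earlier work. From \cite{gpp} we take the induction
on both the group and the length, the division of the weights into consecutive
blocks, and the treatment of a coset containing many terms (Case 3 there, Step 5
here). That paper also uses the four sums given by a triple (its Lemma 3.2) and,
for sequences with two nonzero terms, compares two shifts of the weights (its
Case 2). Shifting the weights to reduce to sum zero appears over finite fields in
\cite{li-yu}, and counting the elements that leave a set under a translation is a
device of Erd\H{o}s and Heilbronn \cite{eh} and Olson \cite{olson}. Our
contribution is the reduction in Steps 1--3 to a zero-sum sequence of length
$|G|$, after which a single triple suffices.

Theorem~\ref{main} is proved in Section~\ref{sec-proof}. In
Section~\ref{sec-cong} we recall how it yields the criterion of \cite{gpp} for
linear congruences.

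\section{Preliminaries}\label{sec-prelim}

Groups are finite, abelian and additive, and $C_n$ is the cyclic group of order
$n$. For a subgroup $H\leq G$, the quotient map is $\phi_H:G\to G/H$. For
$A,\,B\subseteq G$, we put $A+B=\{a+b:\,a\in A,\,b\in B\}$.

As in \cite{gpp}, sequences are finite and unordered and are written as products,
so that $g^k$ stands for $k$ copies of $g$. All our sequences are nonempty. A
sequence $S$ has length $|S|$, sum $\sigma(S)$, set of terms $\supp(S)$ and
largest multiplicity $\h(S)$. We write $T\mid S$ if $T$ is a subsequence of $S$,
and then $ST^{-1}$ is what remains after deleting $T$. The sequences $g+S$ and
$\phi_H(S)$ are formed term by term.

Let $\spn S$ be the subgroup generated by the differences of the terms of $S$. We
say that $S$ \emph{spans} this subgroup. The smallest coset containing all terms
of $S$ is a coset of $\spn S$, so the hypothesis of Theorem~\ref{main} says that
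$S$ spans $G$. In that case $\phi_H(S)$ spans $G/H$ for every $H\leq G$.

A term $x$ of $S$, where $|S|\geq 2$, is \emph{redundant} if it lies in the
smallest coset containing the terms of $Sx^{-1}$, or equivalently if
$\spn{Sx^{-1}}=\spn S$. A repeated term is redundant, and a term that is
redundant in a subsequence of $S$ is redundant in $S$.

\begin{lemma}\label{lem-red}
If $\sigma(S)=|S|x$ for a term $x$ of $S$, then every term $y\neq x$ is
redundant.
\end{lemma}

\begin{proof}
The sequence $-x+S$ has sum zero. Hence $x-y$ is the sum of the differences $s-x$
over the terms $s$ of $Sy^{-1}$, and so $y\in x+\spn{Sy^{-1}}$.
\end{proof}

\begin{lemma}[Pigeonhole Principle]\label{lem-pigeon}
If $A,\,B\subseteq G$ and $|A|+|B|>|G|$, then $A+B=G$.
\end{lemma}

\begin{proof}
For each $g\in G$, the sets $A$ and $g-B$ are too large to be disjoint.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec-proof}

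Write
$$P(S)=(0)(1)\cdot\ldots\cdot(|S|-1)\odot S.$$
This set lies in a coset of $\spn S$, and $\phi_H(P(S))=P(\phi_H(S))$. If $W$
consists of $|S|$ consecutive integers starting at $w$, and $g\in G$, then
\begin{equation}\label{shift}
W\odot S=P(S)+w\sigma(S)\quad\mbox{ and }\quad P(g+S)=P(S)+\tbinom{|S|}{2}g.
\end{equation}
Giving the smallest weights to $T$ and the remaining ones to $U$ shows that
\begin{equation}\label{blocks}
P(T)+P(U)+|T|\sigma(U)\subseteq P(TU).
\end{equation}
In particular, $P(S)$ contains a translate of $P(T)$ whenever $T\mid S$. For two
and three terms we have
\begin{equation}\label{small}
P(xy)=\{x,y\}\quad\mbox{ and }\quad P\big((0)(y)(z)\big)=y+z+\{\pm y,\,\pm z,\,\pm(y-z)\}.
\end{equation}

Call a sequence $S$ spanning $K$ \emph{exceptional} if $|S|=|K|\geq 3$ and some
translate $S_0$ of $S$ either lists the four elements of $K\cong C_2\oplus C_2$
or equals $0^{|K|-2}(g)(-g)$ with $K=\langle g\rangle$. The elements of $P(S_0)$
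are the sums of two distinct elements of $K$ in the first case, and the elements
$(i-j)g$ with distinct $i,\,j\in\{0,\ldots,|K|-1\}$ in the second. In both cases,
\begin{equation}\label{exc}
\sigma(S_0)=0\quad\mbox{ and }\quad P(S_0)=K\setminus\{0\}.
\end{equation}
Thus an exceptional sequence $S$ has $|P(S)|=|S|-1$ and $\sigma(S)=|S|x$ for each
of its terms $x$. Since it is not constant, Lemma~\ref{lem-red} shows that all
its terms are redundant.

The next lemma lets us delete terms without arriving at an exceptional sequence.

\begin{lemma}\label{lem-delete}
Let $S$ be a sequence spanning $K$.
\begin{itemize}
\item[(i)] If $|S|>|K|$, then some subsequence of length $|K|$ spans $K$ and is
not exceptional.
\item[(ii)] If $2\leq|S|\leq|K|$, then $S$ has a term $x$ such that $T=Sx^{-1}$
is not exceptional and $|T|\leq|\spn T|$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) More than $|K|$ terms in one coset of $K$ must include a repeated term.
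Deleting such terms, we may assume $|S|=|K|+1$. Let $x$ be a repeated term. Then
$Sx^{-1}$ spans $K$, and we are done unless it is exceptional. If it is, choose a
term $y\neq x$. As $y$ is redundant in $Sx^{-1}$, the sequence $Sy^{-1}$ spans
$K$. It contains $x$, and $\sigma(Sy^{-1})\neq\sigma(Sx^{-1})=|K|x$, so it is not
exceptional.

(ii) If some term $x$ is redundant, then $T=Sx^{-1}$ spans $K$ and $|T|<|K|$,
which suffices. Otherwise take any term $x$. No term of $T$ is redundant in $T$.
Hence $T$ is not exceptional and its terms are distinct, so that
$|T|\leq|\spn T|$.
\end{proof}

All three parts of Theorem~\ref{main} will follow from one inequality.

\begin{proposition}\label{prop}
If $S$ spans $G$ and is not exceptional, then $|P(S)|\geq\min\{|S|,\,|G|\}$.
\end{proposition}

\begin{proof}
Take a counterexample with $|S|+|G|$ minimal, and put
$$n=|S|,\qquad N=|G|,\qquad B=P(S).$$
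Let $T$ be a proper subsequence of $S$, or the image of any subsequence of $S$
modulo a nontrivial subgroup, and let $K=\spn T$. By \eqref{shift}, we may
translate $T$ into $K$ and apply minimality. Together with
Lemma~\ref{lem-delete}(i) and \eqref{blocks}, this gives the following.
\begin{itemize}
\item[(A)] If $|T|\leq|K|$, then $|P(T)|\geq|T|$, unless $T$ is exceptional, in
which case $|P(T)|=|T|-1$.
\item[(B)] If $|T|>|K|$, then $P(U)$ is a coset of $K$ for some $U\mid T$ of
length $|K|$, and hence $P(T)$ is a coset of $K$.
\end{itemize}
If $n>N$, then Lemma~\ref{lem-delete}(i), (A) and \eqref{blocks} give $B=G$.
Therefore
$$|B|\leq n-1<N.$$
Also $n\geq 3$, since a sequence of one term, or of two distinct terms, has
$|B|=n$.

For nonzero $d\in G$, let $\lambda(d)$ be the number of $b\in B$ with
$b+d\notin B$.

\subsection*{Step 1} \emph{For every nonzero $d\in G$ we have $\lambda(d)\geq 1$,
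and if $\lambda(d)=1$, then $N-|B|<\ord(d)$.}

Suppose $\lambda(d)\leq 1$ and let $H=\langle d\rangle$. If $\phi_H(B)\neq G/H$,
then (A) and (B), applied to $\phi_H(S)$, give $|\phi_H(B)|\geq n-1\geq|B|$. The
elements of $B$ then lie in distinct $H$-cosets, so
$\lambda(d)=|B|\geq n-1\geq 2$, a contradiction. Thus $B$ meets every $H$-coset,
and so each $H$-coset not contained in $B$ contributes at least $1$ to
$\lambda(d)$. As $B\neq G$, there is exactly one such coset. Hence
$\lambda(d)=1$, and $G\setminus B$ is a proper subset of that coset.

\subsection*{Step 2} \emph{We have $nG=\{0\}$ and $\sigma(S)=0$, and every term
of $S$ is redundant.}

Let $x$ be any term such that $T=Sx^{-1}$ has $|P(T)|\geq n-1$. Giving $x$ the
largest or the smallest weight shows that $B$ contains both
$$P(T)+(n-1)x\quad\mbox{ and }\quad P(T)+\sigma(T).$$
Since $|B|\leq n-1$, both sets equal $B$. So $B$ is invariant under translation
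by $\sigma(T)-(n-1)x=\sigma(S)-nx$, and Step 1 forces $\sigma(S)=nx$.

At least one such $x$ exists, by Lemma~\ref{lem-delete}(ii) and (A). By
Lemma~\ref{lem-red}, every term $y\neq x$ is then redundant. Thus $Sy^{-1}$ spans
$G$ and has fewer than $N$ terms, so $|P(Sy^{-1})|\geq n-1$ by (A), and the
previous paragraph gives $\sigma(S)=ny$. Consequently $n$ annihilates all
differences of terms. These generate $G$, so $nG=\{0\}$ and $\sigma(S)=nx=0$.
Finally, $x$ is redundant too, by Lemma~\ref{lem-red} applied with a term
$y\neq x$ in place of $x$.

\subsection*{Step 3} \emph{We have $n=N$.}

We first find terms $x\neq y$ with $|P(S(xy)^{-1})|\geq n-2$. If $S$ has a
repeated term $x$, take any term $y\neq x$. Then $S(xy)^{-1}$ has the same
support as $Sy^{-1}$, so it spans $G$, and (A) applies. If the terms of $S$ are
distinct, take any term $x$. Then $Sx^{-1}$ spans $G$, and
Lemma~\ref{lem-delete}(ii), applied to $Sx^{-1}$, together with (A) provides $y$.

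Put $d=x-y$. By \eqref{blocks} and \eqref{small}, some translate $A$ of
$P(S(xy)^{-1})$ satisfies $A\cup(A+d)\subseteq B$. Hence
$\lambda(d)\leq|B|-|A|\leq 1$, and Step 1 yields
$$0\leq N-n<N-|B|<\ord(d).$$
But $\ord(d)$ divides $N$, and it divides $n$ by Step 2. Therefore $n=N$.

\medskip

From now on we translate $S$ so that $0$ is a term of multiplicity $\h(S)$. The
result is still a minimal counterexample, so the steps above apply to it.

\subsection*{Step 4} \emph{We have $|\supp(S)|\geq 3$, $\h(S)\leq N-3$ and
$N\geq 5$.}

If $|\supp(S)|=2$, then $S=0^{N-k}g^k$ with $0<k<N$ and $\ord(g)=N$, contrary to
$\sigma(S)=0$. So $|\supp(S)|\geq 3$ and $\h(S)\leq N-2$. If $\h(S)=N-2$, then
$\sigma(S)=0$ gives $S=0^{N-2}(g)(-g)$ with $G=\langle g\rangle$, which is
exceptional. Thus $\h(S)\leq N-3$ and $N\geq 4$. If $N=4$, then $\h(S)=1$ and $S$
lists the elements of $G$. This sequence has nonzero sum for $C_4$ and is
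exceptional for $C_2\oplus C_2$. So $N\geq 5$.

\subsection*{Step 5} \emph{Every nonconstant $T\mid S$ has $|T|\leq|\spn T|$, and
no two terms of $S$ differ by an element of order $2$.}

Let $H$ be a proper, nontrivial subgroup. We claim that there is no factorization
$S=UV$ such that
\begin{equation}\label{split}
|U|=|H|,\qquad P(U)\mbox{ is a coset of }H,\qquad \phi_H(V)\mbox{ spans }G/H.
\end{equation}
Indeed, $N\geq 5$ gives $(|H|-1)(|G/H|-1)>1$, that is, $|V|=N-|H|>|G/H|$. By (B),
the set $P(V)$ would meet every $H$-coset, and \eqref{blocks} would give $B=G$.

Now suppose that $T\mid S$ is nonconstant and $|T|>|H|$, where $H=\spn T$. Then
$H$ is proper and nontrivial, and (B) provides $U\mid T$ of length $|H|$ with
$P(U)$ a coset of $H$. The sequence $V=SU^{-1}$ retains a term of $T$, and all
terms of $T$ are congruent modulo $H$. So $\phi_H(V)$ has the same support as
$\phi_H(S)$, and \eqref{split} holds. This contradiction proves the first
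assertion.

Next suppose that $x$ and $y$ are terms with $\ord(x-y)=2$. By Step 4, the
sequence $V=S(xy)^{-1}$ is nonconstant, so $|\spn V|\geq N-2>N/2$ by the first
assertion. Hence $V$ spans $G$, and \eqref{split} holds with $U=xy$ and
$H=\{0,x-y\}$, again a contradiction.

\subsection*{Step 6} \emph{We have $B=G$, contrary to the choice of $S$.}

Choose a term $y\neq 0$ and then a term $z\notin\{0,y\}$, taking
$z\notin\langle y\rangle$ if $\ord(y)=3$. This is possible by Step 4 and because
$S$ spans $G$. Put $U=(0)(y)(z)$ and $T=SU^{-1}$.

By Step 5, no element of $\{\pm y,\pm z,\pm(y-z)\}$ equals its own negative, so
this set has even size. Size $2$ would force $z=-y$ and $3y=0$, which our choice
excludes. Hence \eqref{small} gives
$$|P(U)|\geq 4.$$

If $T$ were constant, then $\h(S)\geq N-3\geq 2$. So $0$ would occur in $T$,
giving $T=0^{N-3}$ and $\h(S)\geq N-2$, contrary to Step 4. Thus $T$ is
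nonconstant, and $|T|\leq|\spn T|$ by Step 5. If $T$ were exceptional, then
$|\spn T|=N-3$ would be at least $3$ and divide $N$. So $N=6$, and $T$ would list
a coset of the subgroup of order $3$. A term of $S$ in the other coset would then
differ from a term of $T$ by the element of order $2$, contrary to Step 5. Hence
(A) gives
$$|P(T)|\geq N-3.$$
By Lemma~\ref{lem-pigeon}, we have $P(T)+P(U)=G$, and \eqref{blocks} gives $B=G$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By \eqref{shift}, the set $W\odot S$ is a translate of $P(S)$. The first part
follows from Proposition~\ref{prop} when $S$ is not exceptional, and from
\eqref{exc} when it is.

If $|S|\geq|G|+1$, then Lemma~\ref{lem-delete}(i) and Proposition~\ref{prop}
provide $S'\mid S$ of length $|G|$ with $W'\odot S'=P(S')=G$. By \eqref{blocks},
we also have $W\odot S=G$.

If $|S|=|G|$ and $W\odot S\neq G$, then $S$ is exceptional by
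Proposition~\ref{prop}. So $|G|\geq 3$ and $S=g'+S_0$, with $S_0$ as in
\eqref{exc}. Since $\sigma(S)=|G|g'=0$, formulas \eqref{shift} and \eqref{exc}
give
$$W\odot S=P(S)=G\setminus\{\tbinom{|G|}{2}g'\}.$$
For $G\cong C_2\oplus C_2$, the missing element is $6g'=0$, which is (i). For
cyclic $G$, it has order at most $2$, so it is not a generator, which is (ii).
\end{proof}

The lower bound also extends to infinite abelian groups. An infinite group
spanned by $S$ is finitely generated, so it has a finite quotient of order
greater than $|S|$. Applying Theorem~\ref{main} there gives $|W\odot S|\geq|S|$.

\section{Distinct Solutions to a Linear Congruence}\label{sec-cong}

The criterion below is due to Grynkiewicz, Philipp and Ponomarenko
\cite[Section 4]{gpp}, and its case $\alpha=0$ is the theorem of Nagy
\cite{nagy}. We include the deduction to show that these results now have a short
elementary proof as well.

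\begin{corollary}
Let $n\geq 3$, let $\alpha,a_1,\ldots,a_n\in\Z$, and put
$d=\gcd(a_2-a_1,\ldots,a_n-a_1,n)$. Consider solutions of
$$a_1x_1+\ldots+a_nx_n\equiv\alpha\pmod n$$
in which $x_1,\ldots,x_n$ are distinct modulo $n$.
\begin{enumerate}
\item If, in some order, the $a_i$ are congruent modulo $n$ to
$a,\ldots,a,\,a+b,\,a-b$ with $\gcd(b,n)=1$, then such a solution exists exactly
when $\alpha\not\equiv\binom n2a\pmod n$.
\item In all other cases, such a solution exists exactly when
$\alpha\equiv\binom n2a_1\pmod d$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $S$ be the sequence of residues of the $a_i$ in $\Z/n\Z$. The values of the
left side at distinct $x_i$ form the set $P(S)$. The first case is
Theorem~\ref{main}(ii). In the second case, $-a_1+S$ lies in and spans
$K=d\Z/n\Z$, has length at least $|K|$, and is not exceptional. Hence
$P(-a_1+S)=K$ by Proposition~\ref{prop}, and $P(S)=\binom n2a_1+K$ by
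\eqref{shift}.
\end{proof}

\end{document}
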